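\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,bm}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proofof}[1]{\begin{IEEEproof}[Proof of #1]}{\end{IEEEproof}}

\DeclareMathOperator*{\plimsup}{p-lim\,sup}
\DeclareMathOperator*{\pliminf}{p-lim\,inf}

\begin{document}

\title{A Short Proof of the Linear-Codes-Based Joint Source-Channel Coding Theorem for Multiple-Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the direct theorem of Yang, Chen, and Qiu on lossless joint source-channel coding (JSCC) of $K$ correlated general sources over a general multiple-access channel (MAC), including its consequence that linear codes with good joint spectra yield limit-approaching schemes. Each source word is paired with its codeword, and the graph of the random encoder is treated as a Slepian--Wolf bin. Under a suitable score, the wrong points of this bin have expected total score at most $2^K-1$, because a posterior distribution sums to one. The theorem then follows from Markov's inequality. No typical set, splitting of the error event, or change of measure is needed. The hypotheses and constants are those of the original theorem, and the error bound is obtained in a stronger form that holds for each source word, channel input, and channel output.
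\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{orrelation} between sources can help their encoders to share a multiple-access channel (MAC), and this advantage may be lost if the sources are compressed before channel coding. Cover, El Gamal, and Salehi \cite{CES} exploited it by letting the distribution of each codeword depend on the source word, and Ahlswede and Han \cite{AH} later simplified their proof. For sources and channels with no assumption of stationarity or memorylessness, direct theorems of joint source-channel coding (JSCC) were obtained by Han \cite{Han} for one terminal and by Iwata and Oohama \cite{IO} for the MAC.

These theorems use independently drawn codewords. Extending the point-to-point result of \cite{YQ}, Yang, Chen, and Qiu \cite{YCQ} showed that approximate pairwise independence is enough, and that it can be supplied by a linear code with a good joint spectrum, two interleavers, a random shift, and a quantizer. Their main theorem \cite[Lemma 3.1 and Theorem 3.1]{YCQ} is proved by threshold decoding and a long calculation with up to six nested sums. Shorter one-shot methods have appeared since, notably the stochastic decoder of Yassaee, Aref, and Gohari \cite{YAG} and the Poisson matching lemma of Li and Anantharam \cite{LA}. They are formulated for their own random ensembles, however, whereas the theorem of \cite{YCQ} concerns a prescribed ensemble whose departure from independence may vary from one codeword to another. In this paper, we prove that theorem in full from Bayes' rule and Markov's inequality.

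In Section \ref{sec:Spectrum}, we recall the joint spectrum of a linear code and state the one property of it that is needed.

Section \ref{sec:JSCC} contains the main results. The idea, presented in Section \ref{subsec:Direct}, is to regard the codeword as a part of the source. The receiver must then identify a pair $(v,x)$ from two facts: the channel output, and the membership of the pair in the graph of the encoder. The graph thus plays the role of the bin in Cover's proof of the Slepian--Wolf theorem \cite{Cover}. We score a pair by its posterior probability divided by a bound on its chance of falling into the graph. When the expected score of the wrong pairs is computed, the denominator cancels and the posterior sums to one. In Section \ref{subsec:Linear}, the result is applied to linear codes.

In Section \ref{sec:Discussion}, the argument is compared with earlier ones, and the rounding error of the quantizer is shown to be harmless. The proofs are collected in Section \ref{sec:Proofs} and use no result of \cite{YCQ} or any other coding theorem. Section \ref{sec:Conclusion} matches our statements with those of \cite{YCQ}.

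Throughout, alphabets are finite or countable and logarithms are natural. We put $\mathcal{I}_K=\{1,\ldots,K\}$. The letter $A$ always denotes a nonempty subset of $\mathcal{I}_K$, with complement $A^c$, and $v_A$ stands for $(v_i)_{i\in A}$. The subscript is omitted when $A=\mathcal{I}_K$.

\section{Linear Codes and Their Joint Spectra}\label{sec:Spectrum}

Let $\mathcal{G}$ and $\mathcal{U}$ be nontrivial finite abelian groups. A \emph{random linear code} is a random homomorphism $F:\mathcal{G}^k\to\mathcal{U}^l$, possibly deterministic. The \emph{type} $Q_d$ of a sequence $d$ is its empirical distribution, and $T_Q$ is the set of sequences of type $Q$, of the relevant length. If $N_F(Q,Q')$ counts the $d\in T_Q$ with $F(d)\in T_{Q'}$, then the normalized \emph{joint spectrum} of \cite{YCQ} is
\[
\alpha_F(Q,Q')=\frac{|\mathcal{U}|^l\,E[N_F(Q,Q')]}{|T_Q|\,|T_{Q'}|}.
\]
Let $\alpha_F^*$ be its maximum over all $Q'$ and all $Q\ne Q_0$, where $Q_0$ is the type of the zero sequence. The code is \emph{good} if $\alpha_F^*=1$, and a sequence $\{F_n\}$ is \emph{$\delta$-asymptotically good} if $\limsup_{n}\frac1n\ln\alpha^*_{F_n}\le\delta$. For example, multiplication by a uniform random matrix over a finite field is good, since it sends each $d\ne0$ to a uniform vector.

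Let $\Sigma$ and $\Sigma'$ be uniform random permutations of the $k$ input and $l$ output coordinates, independent of each other and of $F$, and put $\tilde F=\Sigma'\circ F\circ\Sigma$. This is again a random homomorphism.

\begin{proposition}\label{pr:Spectrum}
For all $d\in\mathcal{G}^k$ and $w\in\mathcal{U}^l$,
\[
\Pr\{\tilde F(d)=w\}=|\mathcal{U}|^{-l}\alpha_F(Q_d,Q_w).
\]
\end{proposition}

The proof is given in Section \ref{subsec:ProofsII}.

\section{Lossless Joint Source-Channel Coding by Maximum-Margin Decoding}\label{sec:JSCC}

\subsection{Formulation of the Problem}

For each $n$, we are given a source $V=(V_i)_{i\in\mathcal{I}_K}$ with distribution $P_V$ on $\prod_i\mathcal{V}_i$, and a MAC $W(y|x)$ from $\prod_i\mathcal{X}_i$ to $\mathcal{Y}$. Here $\mathcal{V}_i$, $\mathcal{X}_i$, and $\mathcal{Y}$ are sets of whole blocks. All objects may depend on $n$ in any way, and this dependence is usually suppressed. In particular, the block lengths of the sources and channel inputs need not be equal.

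A tuple $\Phi=(\Phi_i)_{i\in\mathcal{I}_K}$ of random encoders $\Phi_i:\mathcal{V}_i\to\mathcal{X}_i$ is drawn independently of $V$. The channel input is $X=\Phi(V)=(\Phi_i(V_i))_{i\in\mathcal{I}_K}$, and given $(\Phi,V)$ the output $Y$ has distribution $W(\cdot|X)$. The decoder forms an estimate $\hat V$ from $Y$ and $\Phi$, and we write $\epsilon_n=\Pr\{\hat V\ne V\}$. The sources are \emph{$\epsilon$-transmissible with $\Phi$} if $\limsup_n\epsilon_n\le\epsilon$ for some decoders, and \emph{transmissible} if this holds with $\epsilon=0$. Some realization of $\Phi$ has error probability at most the average $\epsilon_n$, so deterministic codes are obtained as well.

Fix conditional distributions $p_i(x_i|v_i)$, put $p_A(x_A|v_A)=\prod_{i\in A}p_i(x_i|v_i)$, and define
\begin{equation}\label{eq:P}
P(v,x,y)=P_V(v)\,p(x|v)\,W(y|x).
\end{equation}
The letter $P$ also denotes the marginal and conditional distributions of \eqref{eq:P}. Where $P(v,x,y)>0$, let
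\[
\imath_A=\frac1n\ln\frac{W(y|x)}{P(y|v_{A^c},x_{A^c})},\qquad
h_A=\frac1n\ln\frac1{P(v_A|v_{A^c})}.
\]
As in \cite{Han}, $\plimsup_n\xi_n=\inf\{a:\Pr\{\xi_n>a\}\to0\}$ and $\pliminf_n\xi_n=-\plimsup_n(-\xi_n)$. The spectral rates, computed under $P$, are
\[
\overline H(\bm V_A|\bm V_{A^c})=\plimsup_{n\to\infty}h_A,\qquad
\underline I(\bm X_A;\bm Y|\bm X_{A^c},\bm V_{A^c})=\pliminf_{n\to\infty}\imath_A.
\]

\subsection{The Direct Theorem for Random Encoders}\label{subsec:Direct}

The two hypotheses of \cite{YCQ} are as follows. The first is that
\begin{equation}\label{eq:C1}
\Pr\{\Phi(v)=x\}=p(x|v)\qquad\text{for all }v,x.
\end{equation}
The second is that there are real functions $\rho_A$ such that
\begin{equation}\label{eq:C2}
\Pr\{\Phi_A(\hat v_A)=\hat x_A\mid\Phi(v)=x\}\le e^{n\rho_A(\hat v_A,\hat x_A)}\,p_A(\hat x_A|\hat v_A)
\end{equation}
whenever $\hat v_i\ne v_i$ for all $i\in A$ and $\Pr\{\Phi(v)=x\}>0$.

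We define the \emph{margin} of a triple by
\begin{equation}\label{eq:Margin}
\mu(v,x,y)=\min_A\,[\,\imath_A-h_A-\rho_A(v_A,x_A)\,],
\end{equation}
with $\mu=-\infty$ where $P(v,x,y)=0$. The \emph{maximum-margin decoder} outputs the word $\hat v$ that maximizes $\mu(\hat v,\Phi(\hat v),Y)$. If there is no unique maximizer, it outputs a fixed word.

\begin{lemma}\label{le:Main}
If \eqref{eq:C2} holds, then the maximum-margin decoder satisfies
\[
\Pr\{\hat V\ne V\mid V=v,X=x,Y=y\}\le(2^K-1)\,e^{-n\mu(v,x,y)}
\]
whenever the conditioning event has positive probability.
\end{lemma}

Averaging this inequality gives the main theorem.

\begin{theorem}\label{th:Main}
If \eqref{eq:C1} and \eqref{eq:C2} hold, then $(V,X,Y)$ has distribution $P$ and, for every $\gamma>0$,
\begin{align}
\epsilon_n&\le E\bigl[\min\{1,(2^K-1)e^{-n\mu(V,X,Y)}\}\bigr]\label{eq:Strong}\\
&\le\Pr\{\mu(V,X,Y)\le\gamma\}+(2^K-1)e^{-n\gamma}.\label{eq:Feinstein}
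\end{align}
Hence, if $\gamma_n>0$, $n\gamma_n\to\infty$, and $\limsup_n\Pr\{\mu(V,X,Y)\le\gamma_n\}\le\epsilon$, then the sources are $\epsilon$-transmissible with $\Phi$.
\end{theorem}

\begin{corollary}\label{co:Rates}
Under \eqref{eq:C1} and \eqref{eq:C2}, the sources are transmissible with $\Phi$ if, for every $A$,
\[
\overline H(\bm V_A|\bm V_{A^c})+\plimsup_{n\to\infty}\rho_A(V_A,X_A)<\underline I(\bm X_A;\bm Y|\bm X_{A^c},\bm V_{A^c}).
\]
\end{corollary}

The proofs are given in Section \ref{subsec:ProofsIII}.

\begin{remark}\label{re:Same}
The set $T_{n,\gamma}(\Phi_n)$ of \cite{YCQ} is $\{\mu>\gamma\}$, so \eqref{eq:Feinstein} is exactly the bound of \cite[Lemma 3.1]{YCQ}. Here it is attained by one decoder for all $\gamma$. When $\rho_A\equiv0$, the sufficient condition in Theorem \ref{th:Main} is that of Iwata and Oohama \cite{IO}, which is the benchmark meant by ``limit-approaching'' in \cite{YCQ}. When $P$ is memoryless over blocks of a fixed length, the law of large numbers turns the spectral rates in Corollary \ref{co:Rates} into the ordinary entropy and mutual information.
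\end{remark}

\subsection{Encoders Based on Linear Codes and Random Interleavers}\label{subsec:Linear}

We first describe the scheme of \cite{YCQ} at one terminal, dropping the index $i$. Let $\mathcal{V}=\mathcal{G}^k$; a finite source alphabet can be brought to this form by adding letters of probability zero. Take a random linear code $F:\mathcal{G}^k\to\mathcal{U}^l$, a shift $D$ uniform on $\mathcal{U}^l$ and independent of $\tilde F$, and a \emph{quantizer} $q:\mathcal{G}^k\times\mathcal{U}^l\to\mathcal{X}$. The encoder is
\begin{equation}\label{eq:Encoder}
\Phi(v)=q(v,\tilde F(v)+D).
\end{equation}
With $C(v,x)=\{u:q(v,u)=x\}$, put
\begin{equation}\label{eq:Beta}
p(x|v)=\frac{|C(v,x)|}{|\mathcal{U}|^l},\qquad
\beta(v,x)=\max_{Q\ne Q_0,\ u\in\mathcal{U}^l}\ \frac1{|C(v,x)|}\sum_{\hat u\in C(v,x)}\alpha_F(Q,Q_{\hat u-u}),
\end{equation}
where $\beta(v,x)=1$ if $C(v,x)$ is empty. This is the function called $\beta'$ in \cite{YCQ}.

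\begin{lemma}\label{le:Linear}
The encoder \eqref{eq:Encoder} satisfies $\Pr\{\Phi(v)=x\}=p(x|v)$ and, for $\hat v\ne v$ and $p(x|v)>0$,
\[
\Pr\{\Phi(\hat v)=\hat x\mid\Phi(v)=x\}\le\beta(\hat v,\hat x)\,p(\hat x|\hat v).
\]
Moreover, $1\le\beta\le\alpha_F^*$.
\end{lemma}

\begin{theorem}\label{th:Linear}
Let the terminals use independent encoders of the form \eqref{eq:Encoder}, with $p_i$ and $\beta_i$ given by \eqref{eq:Beta}. Then the conclusions of Theorem \ref{th:Main} and Corollary \ref{co:Rates} hold with
\[
\rho_A(v_A,x_A)=\frac1n\sum_{i\in A}\ln\beta_i(v_i,x_i).
\]
If the linear codes are good, then $\rho_A\equiv0$. If the codes at terminal $i$ are $\delta_i$-asymptotically good for each $i$, then the sources are transmissible with these encoders provided that, for every $A$,
\[
\overline H(\bm V_A|\bm V_{A^c})+\sum_{i\in A}\delta_i<\underline I(\bm X_A;\bm Y|\bm X_{A^c},\bm V_{A^c}).
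\]
\end{theorem}

These proofs are also given in Section \ref{subsec:ProofsIII}.

\section{Further Discussions}\label{sec:Discussion}

\subsection{Relation to Earlier Proofs}

The proof in \cite{YCQ}, which extends those of \cite{Han,IO}, separates two events: the true word fails a threshold test, or a wrong word passes it. The second is handled by averaging over the true source word and codeword, reordering the sums, and changing measure on the threshold set. None of these steps occurs below. The transmitted triple stays fixed, and the only sum to be evaluated is the total mass of a probability distribution.

Fixing the transmitted triple and bounding the competitors by their first moment is a standard device, used in Gallager's bound \cite{Gallager} and the random-coding union bound \cite{PPV}; see \cite{Campo,Reza} for JSCC. The closest earlier result of this kind known to us is the bound of \cite{YAG} for two correlated sources and independently drawn codewords. Its proof uses a randomized decoder, Jensen's inequality, an estimate of the resulting denominator, and a further step to reach a threshold form. Our proof needs neither the randomization nor the convexity argument, and it treats all sets $A$ in one line.

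The choice of score is what makes the full theorem accessible. With the usual likelihood metric $P_V(\hat v)W(y|\hat x)$, condition \eqref{eq:C2} leads to a posterior \emph{average} of $e^{n\rho_A}$, while the theorem requires the value of $\rho_A$ at the \emph{transmitted} point. For $K=1$ one can divide the metric by $e^{n\rho}$. For $K\ge2$ there are $2^K-1$ possibly unrelated functions $\rho_A$, and the minimum in \eqref{eq:Margin} cancels whichever one is needed.

Other ingredients also have precedents. Pairs of a message or source word and a codeword serve as decoding candidates in \cite{LA,EF}, and the decoder of \cite{LA} uses a posterior density with respect to a reference measure. Muramatsu and Miyake \cite{MM} build channel codes from source codes with side information. The use of shifts, interleavers, and quantizers goes back to \cite{Gallager,SF,BB}. Proposition \ref{pr:Spectrum} and Lemma \ref{le:Linear} are results of \cite{YCQ}, reproved here more briefly on the same ideas. Our contribution is the proof of Lemma \ref{le:Main}.

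\subsection{Arbitrary Conditional Distributions}

A quantizer produces only probabilities that are multiples of $|\mathcal{U}|^{-l}$. Since Lemma \ref{le:Main} does not assume \eqref{eq:C1}, it also controls the effect of rounding. The following supplement is not used in the proofs of the theorems.

\begin{proposition}\label{pr:Rounding}
Let the sets $\mathcal{X}_i$ be finite, let the $p_i$ be arbitrary, and let $\mu_0$ be the margin \eqref{eq:Margin} with $\rho_A\equiv0$. Let $\eta>0$, and suppose that the terminals use independent encoders \eqref{eq:Encoder} with good codes $F_i:\mathcal{G}_i^{k_i}\to\mathcal{U}_i^{l_i}$ such that $|\mathcal{U}_i|^{l_i}\ge|\mathcal{X}_i|^2/\eta$. Then, for suitable quantizers and a suitable decoder,
\[
\epsilon_n\le(1+\eta)^{2K}\,E_P\bigl[\min\{1,(2^K-1)e^{-n\mu_0}\}\bigr].
\]
\end{proposition}

The proof is given in Section \ref{subsec:ProofsIV}. Taking $\eta=1/n$, we see that for finite alphabets, good linear codes attain the sufficient condition of \cite{IO} for every choice of the $p_i$, with $l_i=O(\ln|\mathcal{X}_i|+\ln n)$.

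\section{Proofs}\label{sec:Proofs}

\subsection{Proof of the Result in Section \ref{sec:Spectrum}}\label{subsec:ProofsII}

\begin{proofof}{Proposition \ref{pr:Spectrum}}
The pair $(\Sigma(d),\Sigma'^{-1}(w))$ is uniform on $T_{Q_d}\times T_{Q_w}$ and independent of $F$. So $F$ maps its first entry to its second with probability $E[N_F(Q_d,Q_w)]/(|T_{Q_d}||T_{Q_w}|)$.
\end{proofof}

\subsection{Proofs of Results in Section \ref{sec:JSCC}}\label{subsec:ProofsIII}

\begin{proofof}{Lemma \ref{le:Main}}
Write $z_i=(v_i,x_i)$, let $G=\{z:\Phi(v)=x\}$ be the graph of $\Phi$, and put
\[
s(z,y)=e^{n\mu(z,y)},\qquad c_A(z_A)=e^{n\rho_A(z_A)}p_A(x_A|v_A).
\]
By \eqref{eq:P}, $P(z_A|z_{A^c})=P(v_A|v_{A^c})\,p_A(x_A|v_A)$. Hence Bayes' rule gives
\begin{equation}\label{eq:Bayes}
P(z_A|z_{A^c},y)=c_A(z_A)\,e^{n(\imath_A-h_A-\rho_A)}\ge c_A(z_A)\,s(z,y)
\end{equation}
for $P(z,y)>0$. The outer inequality remains true when $P(z,y)=0<P(z_{A^c},y)$, since then $s(z,y)=0$.

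Now fix the transmitted triple $(z,y)$. We may assume $P(z,y)>0$, as otherwise the bound is infinite. Since $V$ is independent of $\Phi$, and $Y$ depends on $(\Phi,V)$ only through $X$, conditioning on this triple affects $\Phi$ only through the event $z\in G$. On that event, every other point $\hat z$ of $G$ lies in one of the sets
\[
B_A=\{\hat z:\ \hat v_i\ne v_i\text{ for all }i\in A,\ \ \hat z_{A^c}=z_{A^c}\},
\]
because equal source words have equal codewords. For $\hat z\in B_A$, condition \eqref{eq:C2} reads $\Pr\{\hat z\in G\mid z\in G\}\le c_A(\hat z_A)$. Therefore, by \eqref{eq:Bayes}, the total score $S=\sum_{\hat z\in G\setminus\{z\}}s(\hat z,y)$ of the wrong points satisfies
\[
E[S\mid z\in G]\le\sum_A\sum_{\hat z\in B_A}c_A(\hat z_A)\,s(\hat z,y)
\le\sum_A\sum_{\hat z_A}P(\hat z_A|z_{A^c},y)=2^K-1.
\]
The decoder is correct if $S<s(z,y)$. By Markov's inequality, it errs with probability at most $(2^K-1)/s(z,y)$.
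\end{proofof}

\begin{proofof}{Theorem \ref{th:Main}}
By \eqref{eq:C1}, $(V,X,Y)$ has distribution $P$. Averaging Lemma \ref{le:Main}, with its bound truncated at $1$, gives \eqref{eq:Strong}. The integrand is at most $1$ where $\mu\le\gamma$ and at most $(2^K-1)e^{-n\gamma}$ elsewhere, which gives \eqref{eq:Feinstein}. Take $\gamma=\gamma_n$ for the last assertion.
\end{proofof}

\begin{proofof}{Corollary \ref{co:Rates}}
The inequalities are strict and finite in number. So there are $\gamma>0$ and constants $a_A,b_A$ such that, with probability tending to one, $h_A\le a_A$, $\rho_A\le b_A$, and $\imath_A>a_A+b_A+\gamma$ for all $A$. Then $\Pr\{\mu\le\gamma\}\to0$, and \eqref{eq:Feinstein} applies.
\end{proofof}

\begin{proofof}{Lemma \ref{le:Linear}}
Fix $v$. The vector $U=\tilde F(v)+D$ is uniform and independent of $\tilde F$, and $\Phi(v)=q(v,U)$. This proves the first claim. By linearity, $\Phi(\hat v)=q(\hat v,U+\tilde F(\hat v-v))$, so Proposition \ref{pr:Spectrum} gives, for every $u$,
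\[
\Pr\{\Phi(\hat v)=\hat x\mid U=u\}=|\mathcal{U}|^{-l}\sum_{\hat u\in C(\hat v,\hat x)}\alpha_F(Q_{\hat v-v},Q_{\hat u-u})\le\beta(\hat v,\hat x)\,p(\hat x|\hat v).
\]
Averaging over $u\in C(v,x)$ proves the second claim. Finally, by the same proposition, $\alpha_F(Q,Q_{\hat u-u})$ has mean $1$ over $u\in\mathcal{U}^l$, so $1\le\beta\le\alpha_F^*$.
\end{proofof}

\begin{proofof}{Theorem \ref{th:Linear}}
The terminals are independent, so multiplying the relations of Lemma \ref{le:Linear} over $i$ gives \eqref{eq:C1} and \eqref{eq:C2}. The last two assertions follow from $0\le\rho_A\le\frac1n\sum_{i\in A}\ln\alpha^*_{F_i}$ and Corollary \ref{co:Rates}.
\end{proofof}

\subsection{Proof of the Result in Section \ref{sec:Discussion}}\label{subsec:ProofsIV}

\begin{proofof}{Proposition \ref{pr:Rounding}}
Fix $i$ and $v_i$, and put $M=|\mathcal{U}_i|^{l_i}$ and $J=|\mathcal{X}_i|$. Let the quantizer send $\lfloor Mp_i(x_i|v_i)\rfloor$ vectors to each $x_i$. Send the remaining vectors, fewer than $J$ in number, to a most probable $x_i$, whose probability is at least $1/J$. The resulting distribution $p_i'$ satisfies
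\[
p_i'\le(1+J^2/M)\,p_i\le(1+\eta)\,p_i.
\]
By Lemma \ref{le:Linear} with $\beta\equiv1$, condition \eqref{eq:C2} holds for the original $p_i$ with $e^{n\rho_A}\equiv(1+\eta)^K$. Lemma \ref{le:Main} then bounds the conditional error probability by $(1+\eta)^K\min\{1,(2^K-1)e^{-n\mu_0}\}$. The actual distribution of $(V,X,Y)$ is at most $(1+\eta)^KP$ pointwise, and averaging completes the proof.
\end{proofof}

\section{Conclusion}\label{sec:Conclusion}

We have derived the direct theorem of \cite{YCQ} from one estimate: the wrong points in the graph of the encoder carry an expected score of at most one for each nonempty set of terminals. The correspondence between the two papers is shown in Table \ref{tab:Map}. The distance and density properties in \cite[Section IV-A]{YCQ} are separate results, which the coding theorem does not use. The problems of choosing the distributions $p_i$ and of decoding efficiently, both raised in \cite{YCQ}, are not addressed by our argument.

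\begin{table}[htbp]
\renewcommand{\arraystretch}{1.3}
\caption{Coding results of \cite{YCQ} and their counterparts in this paper}\label{tab:Map}
\centering
\begin{tabular}{lll}
\hline
\textbf{Result} & \textbf{In \cite{YCQ}} & \textbf{Here}\\
\hline
Error bound and direct theorem & Lemma 3.1, Theorem 3.1 & Theorem \ref{th:Main}\\
The same for arbitrary rates & Lemma 4.1, Theorem 4.2 & Theorem \ref{th:Main}\\
Conditions on information rates & Corollaries 3.1 and 3.2 & Corollary \ref{co:Rates}, Remark \ref{re:Same}\\
Schemes based on linear codes & Lemma 3.2, Proposition 3.2 & Lemma \ref{le:Linear}, Theorem \ref{th:Linear}\\
\hline
\end{tabular}
\end{table}

\end{document}
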